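# GLOBAL STABILITY OF THE BIANCHI VI₀ SOLUTION WITH AN EXPONENTIAL-POTENTIAL SCALAR FIELD UNDER LARGE INHOMOGENEITIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Einstein–Klein–Gordon equations with potential $\Lambda e^{k\phi}$, $\Lambda>0$, for inhomogeneous cosmologies with two local Killing vectors on the compact torus bundles of Bianchi type VI₀. For every $k^2>2$ and for initial data of any size, we prove that the expanding solution is future geodesically complete and converges, with all its spatial derivatives, to the anisotropic power-law Bianchi VI₀ solution. We find the optimal rate of convergence, which depends on $k$ and on the topology. For $k^2\le2$ every solution isotropizes.

## I. Introduction

Whether an expanding universe forgets its initial irregularities depends on the matter that drives it. A positive cosmological constant erases the anisotropy of the expanding Bianchi models other than type IX [1], and so does a scalar field with potential $V=\Lambda e^{k\phi}$ when $k^2<2$ [2]. In that range the inflationary solution is also stable under small perturbations without symmetry [3]. For $k^2>2$ the power-law solutions no longer inflate, and inhomogeneities need not be carried beyond the horizon.

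Feinstein and Ibáñez [4] found anisotropic power-law solutions for these steep potentials. Chimento and Labraga [5] studied the stability of the type VI₀ solution within a diagonal homogeneous family, using a Liapunov function whose derivative has a definite sign near equilibrium. Their general case requires $k^2>4$ in [5], and is argued for $k^2>2$ in [6]. The homogeneous models were analyzed as dynamical systems in [7, 8], and special inhomogeneous families were examined in [9, 10]. More recently, Radermacher [11] proved global existence for $T^2$-symmetric solutions on $T^3$ with non-negative potentials, and obtained asymptotics for constant ones. Bernhardt [12] proved stability of the flat FRW solution on $T^3$ under small perturbations without symmetry, for $2<k^2<3$.

Here we remove both homogeneity and closeness to equilibrium from the result of [5]. We work with the twisted Gowdy spacetimes of [13, 14]. To our knowledge, the late-time behaviour of general solutions in this class has not been obtained before for a steep potential.

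Let $M\in SL(2,\mathbb Z)$ have $|\mathrm{tr}\,M|>2$, so that its eigenvalues have moduli $\lambda>1$ and $1/\lambda$. Space is the torus bundle over the circle with monodromy $M$. We take any smooth initial data for

$$R_{ab}=\phi_a\phi_b+Vg_{ab},\qquad \Box\phi=kV,\qquad V=\Lambda e^{k\phi},\quad\Lambda>0,$$

that are invariant under the local translations of the fibres, and consider their maximal globally hyperbolic development. The two twist constants form a covector invariant under $M$, so they vanish. With $x,y$ along the eigendirections of $M$, the metric is therefore

$$g=e^f(-dt^2+dz^2)+G\left[C\left(e^{\sqrt2\xi}dx^2+e^{-\sqrt2\xi}dy^2\right)+2S\,dx\,dy\right],\tag{1}$$

where $C=\cosh\sqrt2r$ and $S=\sinh\sqrt2r$ (compare [14]). The data are given at $t=0$. The functions $f,G,r,\phi$ of $(t,z)$ are periodic in $z$, while $\xi$ increases over one period by

$$\ell=\sqrt2\ln\lambda .$$

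Every Bianchi VI₀ solution has a compact quotient of this form. Those of [5] have $r=0$ and $\xi=z/\sqrt2$.

Put

$$\eta=\ln G,\qquad \psi=\phi+\tfrac k2\eta,\qquad K=\tfrac{k^2}4-\tfrac12 .$$

We regard $X=(\xi,r,\psi)$ as a map into the space with metric $C^2d\xi^2+dr^2+d\psi^2$, which is a hyperbolic plane times a line. Dots, norms and $\nabla$ refer to this metric. With $\partial_u=\partial_t+\partial_z$ and $\partial_v=\partial_t-\partial_z$, the field equations are

$$G_{uv}=2e^fVG,\qquad \nabla_u(GX_v)+\nabla_v(GX_u)=0,\tag{2}$$

$$f_{uv}=\tfrac12\eta_u\eta_v-\phi_u\phi_v-C^2\xi_u\xi_v-r_ur_v,\tag{3}$$

$$\eta_{uu}-f_u\eta_u+\tfrac12\eta_u^2+\phi_u^2+C^2\xi_u^2+r_u^2=0,\tag{4}$$

together with (4) for $v$ in place of $u$.

Where $\eta_u,\eta_v>0$ we define

$$w=\frac{2e^fV}{\eta_u\eta_v},\qquad D_+=\frac{\partial_u}{\eta_u},\qquad D_-=\frac{\partial_v}{\eta_v},\qquad P=D_+X,\qquad Q=D_-X .$$

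The first equation in (2) reads $\eta_{uv}=(w-1)\eta_u\eta_v$, and (4) reads $D_+\ln(w\eta_v)=|P|^2-K$. Writing $W=w+K-1$, and $\nabla_\pm$ for covariant differentiation along $D_\pm$, we obtain

$$D_+\ln w=|P|^2-W,\qquad D_-\ln w=|Q|^2-W,\tag{5}$$

$$\nabla_-P=-\tfrac12(P+Q)+(1-w)P,\qquad \nabla_+Q=-\tfrac12(P+Q)+(1-w)Q.\tag{6}$$

For $K>0$ the power-law solution is

$$G=e^{t/\sqrt{2K}},\qquad \xi=\frac z{\sqrt2},\qquad r=0,\qquad \psi=\text{const},\qquad e^f=\frac1{4KV}.\tag{7}$$

It has $w=1$, $P=-Q$ and $|P|^2=K$.

We first show that $\eta$ is a global time in the expanding direction. We then prove that (7) attracts every solution, and finally determine how fast it does so.

## II. Behaviour of the solutions for finite $G$

In this section $k$ is arbitrary. The argument adapts the usual construction of areal foliations [15, 11].

At a zero of $\eta_u$ on $t=0$, Equation (4) gives $\eta_{uu}\le0$ and (2) gives $\eta_{uv}>0$. Thus $\partial_z\eta_u<0$ at every zero, and a periodic function with this property has no zeros. In the same way $\eta_v$ has no zeros. The two functions agree where $\eta_z=0$, so after reversing time if necessary both are positive. Since $G_{uv}>0$, both $G_u$ and $G_v$ stay above a positive constant for $t\ge0$.

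Suppose that $\eta$ is bounded on a future inextendible causal curve. Then $t$ is bounded on it, so its projection tends to a point of the $(t,z)$ plane outside the development. The interior of the characteristic triangle with this vertex and with base on $t=0$ lies in the past of the curve, so $\eta$ is bounded there. Replace the vertex by a lowest point of the closed triangle outside the development. The solution is then smooth on the new closed triangle except at its vertex.

Since $w>0$, Equation (6) bounds $D_-|P|$ and $D_+|Q|$ above by $\max(|P|,|Q|)$. As $D_\pm\eta=1$, Gronwall's inequality bounds $P$ and $Q$ on the triangle. Equation (5) then bounds $\ln w$, first above and then below. From $D_-\ln\eta_u=D_+\ln\eta_v=w-1$ we bound $\ln\eta_u$ and $\ln\eta_v$, and hence $X$ and its first derivatives. The definition of $w$ bounds $f$, and (3) bounds $f_u$ and $f_v$.

The solution of the semilinear wave system (2)–(3) is thus bounded in $C^1$. It therefore extends smoothly past the vertex, with the constraints (4) preserved. This contradicts maximality, so $\eta\to\infty$ along every future inextendible causal curve.

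Rescale $x,y$ so that the maximum of $\eta$ on $t=0$ is zero. The level sets $\eta=\text{const}\ge0$ in $t\ge0$ are then Cauchy surfaces. Choose a periodic coordinate $\theta$ that is constant along the gradient of $\eta$. Then

$$e^f(-dt^2+dz^2)=\frac w{2V}\left(-d\eta^2+b^2d\theta^2\right),\qquad b>0.\tag{8}$$

We write $ds=b\,d\theta$ and $\partial_s=b^{-1}\partial_\theta$, so that $D_\pm=\partial_\eta\pm\partial_s$. We also set

$$U=X_\eta,\qquad Y=X_s,\qquad E=|U|^2+|Y|^2,\qquad j=2\,U\cdot Y,$$

so that $P=U+Y$ and $Q=U-Y$. The equation for $G$ and Equations (5)–(6) become

$$b_\eta=(w-1)b,\qquad w_\eta=w(E-W),\qquad w_s=wj,\tag{9}$$

$$\nabla_\eta U+wU=\nabla_sY,\qquad \nabla_\eta Y=\nabla_sU+(1-w)Y.\tag{10}$$

In components, the first equation in (10) is

$$\begin{aligned}
r_{\eta\eta}+wr_\eta-r_{ss}&=\sqrt2\,CS\,(\xi_\eta^2-\xi_s^2),\\
\psi_{\eta\eta}+w\psi_\eta-\psi_{ss}&=0,\\
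(C^2\xi_\eta)_\eta+wC^2\xi_\eta-(C^2\xi_s)_s&=0.
\end{aligned}\tag{11}$$

Equations (9) and (10) also give

$$b^{-1}(bE)_\eta=j_s-wE+|Y|^2-|U|^2.\tag{12}$$

## III. Stability of the asymptotic solution

Throughout this section $K>0$ and $\kappa=\sqrt K$.

### A. Particular case

We begin with homogeneous solutions, for which $j=0$, and construct a Liapunov function valid on the whole phase space. Define the following functions of $w>0$:

$$a=1+\frac1{2(w+K)},\qquad \alpha=-w\frac{da}{dw},\qquad \beta=a-2\alpha W,$$

$$H=\int_1^w\beta\,\frac{dw}w,\qquad \mathcal V=Wa-H.\tag{13}$$

The function $a$ is bounded and exceeds 1, and $\alpha>0$. Since

$$2\alpha W=\frac{w(w+K-1)}{(w+K)^2}<1,$$

we have $\beta>0$. Hence $H$ has the sign of $w-1$.

Differentiation gives $w\,d(a\mathcal V)/dw=\alpha H+(w-1)a^2$. With $a_1=a(1)$, integration from 1 yields

$$a\mathcal V-Ka_1^2\ge w-1-\ln w\ge0,\tag{14}$$

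and the left side vanishes to second order at $w=1$.

Using (9), (12) and $w\,d\mathcal V/dw=wa-\alpha W-\beta$, we find

$$b^{-1}\left[b(aE+\mathcal V)\right]_\eta=a\left(|Y|^2-|U|^2-W\right)-\alpha(E^2-W^2)-\beta(E-W)-(w-1)H.\tag{15}$$

Because $a-\beta=2\alpha W$, the right side equals

$$-\alpha(E-W)^2-2a|U|^2-(w-1)H\le0 .$$

Thus $b(aE+\mathcal V)$ is a Liapunov function for all $K>0$, however far the solution is from (7). Convergence will follow from the general case.

### B. General case

Integrals below are over one period at fixed $\eta$, and a prime denotes $d/d\eta$. The symbol $\lesssim$ denotes an inequality up to a constant independent of $\eta$, and $\approx$ denotes such inequalities in both directions. The constants are uniform over data at $\eta=0$ for which $\ln w,\ln b,r,P,Q$ range over a bounded set of smooth functions.

*The Liapunov functional.* Let

$$\mathcal F=\int(aE+\mathcal V)\,ds .$$

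Without homogeneity, the right side of (15) acquires just one more term, $aj_s=(aj)_s+\alpha j^2$. Put $\Pi=|P||Q|$, so that

$$\Pi^2=E^2-j^2,\qquad |Y|^2-|U|^2=-P\cdot Q\le\Pi\le E.\tag{16}$$

The term $\alpha j^2$ replaces $E^2$ by $\Pi^2$ in (15). Using $a-\beta=2\alpha W$ again, we obtain

$$\mathcal F'=-\int\Big[\alpha(\Pi-W)^2+\beta(E-\Pi)+a(\Pi+P\cdot Q)+(w-1)H\Big]ds.\tag{17}$$

All four terms in the bracket are non-negative. This identity is what allows data of arbitrary size.

*Uniform bounds.* Let $L=\int ds$ and $\mathcal L=\int|Y|\,ds$. By (14) and (17), the quantities

$$L,\qquad \int E\,ds,\qquad \int(w-1-\ln w)\,ds$$

are bounded. The topology gives $\mathcal L\ge\int\xi_s\,ds=\ell$, while $\mathcal L^2\le L\int E\,ds$. Hence $L\approx\mathcal L\approx1$.

It follows that each slice has a point at which $|\ln w|\lesssim1$. By (9), the oscillation of $\ln w$ on the slice is at most $\int|j|\,ds\le\int E\,ds$. Similarly, $\ell\min C\le\mathcal L$, and the oscillation of $r$ is at most $\mathcal L$. Therefore

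$$|\ln w|+|r|\lesssim1.\tag{18}$$

Now define

$$I=\int\left[|U|^2+(|Y|-\kappa)^2+(w-1)^2\right]ds,\qquad J=\int|Y|^2ds-\frac{\ell^2}L .$$

By (18), $\alpha$ and $\beta$ have positive lower bounds and $(w-1)H\approx(w-1)^2$. Moreover,

$$(E-\Pi)+(\Pi+P\cdot Q)=2|U|^2,\qquad \Pi-K=(\Pi-W)+(w-1).$$

Equation (16) gives $\big||Y|-\sqrt\Pi\big|\le|U|$, and so $\big||Y|-\kappa\big|\le|U|+|\Pi-K|/\kappa$. Thus (17) implies

$$\mathcal F'\le-c_1I,\qquad c_1>0.\tag{19}$$

The excess $\mathcal E=\mathcal F-2a_1\kappa\ell$ can be written as

$$\mathcal E=\int\left[a|U|^2+a\Big(|Y|-\frac{\kappa a_1}a\Big)^2+\frac{a\mathcal V-Ka_1^2}a\right]ds+2a_1\kappa(\mathcal L-\ell).$$

By (14) and (18), $\mathcal E\approx I+\mathcal L-\ell$. We also have

$$J=\int\Big(|Y|-\frac{\mathcal L}L\Big)^2ds+\frac{\mathcal L^2-\ell^2}L,$$

where the integral lies between 0 and $I$. Consequently

$$\mathcal E\approx I+J.\tag{20}$$

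*Exponential decay.* The dissipation (19) does not control $J$. We recover it by adding a correction to $\mathcal E$, a device used by Ringström for vacuum Gowdy spacetimes [16].

Let $\chi$ and $\zeta$ be the periodic functions obtained from

$$\psi\qquad\text{and}\qquad \xi-\frac\ell L\int_0^\theta b\,d\theta$$

by subtracting their means with respect to $ds$. Then $\zeta_s=\xi_s-\ell/L$, and

$$J=\int\left(\zeta_s^2+S^2\xi_s^2+r_s^2+\psi_s^2\right)ds.\tag{21}$$

The oscillations of $\zeta,\chi,r$ are therefore at most $\sqrt{LJ}$, and $(\ell^2/L)\min S^2\le J$. Hence

$$\zeta^2+\chi^2+r^2\lesssim J\lesssim1.\tag{22}$$

The mean $\bar F$ of a periodic function $F$ satisfies

$$\bar F'=L^{-1}\int\left[F_\eta+(w-1)(F-\bar F)\right]ds .$$

Together with $b_\eta=(w-1)b$ and (22), this gives

$$|\chi_\eta-\psi_\eta|+|\zeta_\eta-\xi_\eta|\lesssim\sqrt I.\tag{23}$$

Let $\mu=1+\sup_{\eta,\theta}S^2$, which is finite by (18), and set

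$$\Gamma=\int\left(\mu\,rr_\eta+\chi\psi_\eta+\zeta C^2\xi_\eta\right)ds .$$

By (22), $|\Gamma|\lesssim\sqrt{IJ}$. Equations (11) and integration by parts give

$$\begin{aligned}
\Gamma'+\Gamma={}&\int\left(\mu r_\eta^2+\sqrt2\mu\,rCS\,\xi_\eta^2+\chi_\eta\psi_\eta+\zeta_\eta C^2\xi_\eta\right)ds\\
&-\int\left(\mu r_s^2+\sqrt2\mu\,rCS\,\xi_s^2+\psi_s^2+\zeta_s^2+S^2\zeta_s\xi_s\right)ds .
\end{aligned}$$

The first integral is $O(I)$ by (23). In the second, we use

$$\sqrt2\,rCS\ge S^2,\qquad S^2\zeta_s\xi_s\ge-\tfrac12\zeta_s^2-\tfrac12S^4\xi_s^2 .$$

By (21) and the choice of $\mu$, that integral is at least $J/2$. Thus $\Gamma'\le c_2I-J/4$.

For a small fixed $c_3>0$, Equations (19) and (20) now give

$$\mathcal E+c_3\Gamma\approx I+J,\qquad (\mathcal E+c_3\Gamma)'\le-2\delta\,(\mathcal E+c_3\Gamma)$$

with some $\delta>0$. Therefore

$$I+J\lesssim\mathcal E(0)\,e^{-2\delta\eta}.\tag{24}$$

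*Convergence of all derivatives.* Since $\int|j|\,ds\lesssim\sqrt I$, Equation (9) gives

$$\max|w-1|\lesssim\sqrt I\lesssim e^{-\delta\eta}.$$

Let $P_n=\nabla_s^nP$, $Q_n=\nabla_s^nQ$ and $N_n=\max_\theta\max(|P_n|,|Q_n|)$. The commutator is

$$[\nabla_\eta,\nabla_s]=(1-w)\nabla_s+\mathcal R(U,Y),$$

where the target curvature $\mathcal R$ is covariantly constant. Differentiating (6) therefore gives

$$\nabla_-P_n=-\tfrac12(P_n+Q_n)+(n+1)(1-w)P_n+F_n,$$

and a similar equation for $Q_n$. Here $F_0=0$. Because $w_s=wj$, the remainder $F_n$ is bounded by a polynomial in $N_0,\dots,N_{n-1}$.

Where $|P_n|$ attains the value $N_n>0$, its $s$-derivative vanishes and $P_n\cdot(P_n+Q_n)\ge0$. The same holds for $Q_n$. The locally Lipschitz function $N_n$ thus satisfies, almost everywhere,

$$N_n'\le(n+1)\max_\theta(1-w)\,N_n+\max|F_n|,\tag{25}$$

where the last maximum includes the remainders of both equations. Since $\max|w-1|$ is integrable, $N_0$ is bounded. By induction, each $N_n$ grows at most polynomially in $\eta$.

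Consider

$$Z=(w-1,\ r,\ r_\eta,\ \psi_\eta,\ \psi_s,\ \xi_\eta,\ \xi_s-\kappa).$$

As $r$ is bounded, all $s$-derivatives of $Z$ grow at most polynomially. On the other hand, (21), (22) and $|\ell/L-\kappa|\lesssim J+\sqrt I$ give $\|Z\|_{L^2}^2\lesssim I+J$. Interpolation between Sobolev norms in $s$ gives, for every $n$,

$$\|Z\|_{H^n}\lesssim\|Z\|_{L^2}^{3/4}\|Z\|_{H^{4n}}^{1/4}\lesssim\mathcal E(0)^{3/8}e^{-\delta\eta/2}.$$

We have $\partial_\eta\ln b=w-1$ and $\partial_\theta=b\,\partial_s$. Induction on the number of $\theta$-derivatives shows that $\ln b$ converges at this same rate in every $C^n$. We reparametrize $\theta$, independently of $\eta$, so that $b\to1$.

Then $\psi$ tends to a constant $\psi_\infty$. After a shift of $\theta$, we also have $\xi\to\kappa\theta$, so $\theta$ has period $\ell/\kappa$. The deviation

$$\Delta=(w-1,\ b-1,\ \xi-\kappa\theta,\ r,\ \psi-\psi_\infty)$$

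satisfies

$$\|\Delta\|_{C^n}+\|\Delta_\eta\|_{C^n}\lesssim\mathcal E(0)^{3/8}e^{-\delta\eta/2}\qquad\text{for every }n,\tag{26}$$

with norms now taken in $\theta$. The solution $\Delta=0$ is (7), with $t=\sqrt{2K}\,\eta$ and $z=\sqrt{2K}\,\theta$. Hence (7) attracts every solution.

## IV. Behaviour of the solutions when $G\to\infty$

### A. The case $k^2>2$

*The rate.* Let $O_2$ denote a smooth function of $\Delta$, $\Delta_\eta$ and finitely many of their $\theta$-derivatives that vanishes to second order at zero. By the field equations, derivatives of such terms are again $O_2$.

With $\omega=w-1$ and $\upsilon=\xi_s-\kappa$, Equation (9) gives

$$\omega_\eta+\omega=2\kappa\upsilon+O_2,\qquad \omega_\theta=2\kappa\xi_\eta+O_2,\qquad \upsilon_\eta=\xi_{\eta\theta}-\kappa\omega+O_2.\tag{27}$$

Let $\mathcal D=\partial_\eta^2+\partial_\eta-\partial_\theta^2$. Eliminating $\upsilon$ and $\xi_\eta$ from (27), and using (11), we find

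$$(\mathcal D+2K)\omega=O_2,\qquad(\mathcal D+2K)r=O_2,\qquad\mathcal D\psi=O_2.\tag{28}$$

Each Fourier coefficient $A$ of $\omega$, $r$ or $\psi-\psi_\infty$ obeys a forced equation with left side $A''+A'+\nu A$. For the $n$-th mode,

$$\nu=2K+\frac{2K\pi^2n^2}{\ln^2\lambda}\quad\text{for }\omega\text{ and }r,\qquad \nu=\frac{2K\pi^2n^2}{\ln^2\lambda}\quad\text{for }\psi .$$

The smallest positive value of $\nu$ and its decay exponent are

$$\nu_*=2K\min\left\{1,\frac{\pi^2}{\ln^2\lambda}\right\},\qquad \rho=\frac12-\mathrm{Re}\sqrt{\frac14-\nu_*}.\tag{29}$$

Define

$$d(\eta)=\begin{cases}e^{-\rho\eta},&\nu_*\ne\frac14,\\[2pt](1+\eta)\,e^{-\eta/2},&\nu_*=\frac14.\end{cases}\tag{30}$$

For a free mode with $\nu>0$, the explicit solution bounds $\sqrt\nu|A|+|A'|$ by a constant times $d(\eta)$ times its initial value. The constant is uniform over the discrete set of values of $\nu$. The only mode with $\nu=0$ is the mean of $\psi-\psi_\infty$. Its derivative has propagator $e^{-\eta}$, and the mode itself is recovered by integrating from infinity.

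Suppose that $\Delta$ and $\Delta_\eta$ are $O(e^{-\sigma\eta})$ in all Sobolev norms, with $\sigma>0$. The sources in (28) are then $O(e^{-2\sigma\eta})$. By variation of constants, $\omega$, $r$, $\psi-\psi_\infty$ and their $\eta$-derivatives are $O(d)$ if $2\sigma>\rho$, and $O(e^{-3\sigma\eta/2})$ otherwise. The other components obey the same bounds, by (27) and

$$\ln b=-\int_\eta^\infty\omega\,d\eta,\qquad \xi-\kappa\theta=-\int_\eta^\infty\xi_\eta\,d\eta .$$

Starting from (26), finitely many repetitions give

$$\|\Delta\|_{C^n}+\|\Delta_\eta\|_{C^n}\lesssim\mathcal E(0)^{3/8}\,d(\eta)\qquad\text{for every }n.\tag{31}$$

*Optimality.* At $\eta=0$ take $w=b=1$, $U=0$ and $\xi=\kappa\theta$. If $\nu_*=2K$, take $r=\epsilon$ and $\psi=0$. Otherwise take $r=0$ and $\psi=\epsilon\cos(2\pi\kappa\theta/\ell)$. These data satisfy the only constraint, $w_s=wj$, and have $\mathcal E(0)=O(\epsilon^2)$.

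The final reparametrization of $\theta$ differs from the identity by $O(\epsilon^{3/4})$. The mode with $\nu=\nu_*$ therefore starts with $A'(0)=0$ and $A(0)=c\,\epsilon+O(\epsilon^{7/4})$, where $c\ne0$. By (31), its source is $O(\epsilon^{3/2}d^2)$, uniformly for small $\epsilon$. Hence

$$A=c\,\epsilon A_0+O(\epsilon^{3/2}d),$$

where $A_0$ is the free solution with $A_0(0)=1$ and $A_0'(0)=0$. Its explicit form gives $\limsup|A_0|/d>0$ in the overdamped, critical and oscillatory cases. Thus $\limsup|A|/d>0$ for small $\epsilon>0$.

*Anisotropy and completeness.* The lapse in (8) is $\mathcal N=(w/2V)^{1/2}$. The principal expansion rates of the slices, multiplied by $\mathcal N$, are

$$\tfrac12(E-W)-\tfrac k2\psi_\eta+\tfrac{k^2}4+w-1,\qquad \tfrac12+O(|U|),\qquad\tfrac12+O(|U|).\tag{32}$$

They tend uniformly to $k^2/4$, $1/2$ and $1/2$. In particular, the second fundamental form is eventually positive definite.

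On a future-directed causal geodesic with affine parameter $\tau$, let $p^0=\mathcal N\,d\eta/d\tau$. At late times the second fundamental form contributes non-positively to $dp^0/d\tau$. The geodesic equation then gives

$$\frac{d\ln p^0}{d\eta}\le|\partial_s\ln\mathcal N|\lesssim d(\eta).$$

So $p^0$ is bounded. Since $\mathcal N\approx e^{k^2\eta/4}$, the affine length $\int\mathcal N\,d\eta/p^0$ is infinite. We have proved the following.

**Theorem.** *Let $\Lambda>0$ and $k^2>2$. Take any smooth initial data of the class described in Section I, with time oriented so that $G$ increases. Then:*

1. *The maximal globally hyperbolic development is future causally geodesically complete.*
2. *It converges to the Bianchi VI₀ solution (7). In coordinates of the form (8), $\Delta$ and $\Delta_\eta$ are $O(d(\eta))$ in every $C^n$, where $d$ is given by (29)–(30).*
3. *For each such $k$ and each $M$, there are solutions for which $\Delta$ is not $o(d(\eta))$.*
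4. *The principal expansion rates approach the ratios $k^2/2:1:1$, so no solution isotropizes.*

### B. The case $k^2\le2$

Now $K\le0$ and the solution (7) does not exist. From (9),

$$(1/w)_\eta=1-\frac{E+1-K}w\le1-\frac1w.\tag{33}$$

Hence $w$ has a positive lower bound and $1-w\lesssim e^{-\eta}$. Inequality (25) with $n=0$ uses only (6), and it shows that $P$ and $Q$ are bounded. The equality in (33) then bounds $w$ above.

Put $p=|P|/w$ and $q=|Q|/w$. Equations (5) and (6) give

$$D_-p\le\tfrac12(q-p)+(K-|Q|^2)p\le\tfrac12(q-p)-c\,q^2p,\qquad c=\inf w^2>0,$$

and the corresponding inequality for $D_+q$.

Let $N=\max_\theta\max(p,q)$. At a point where $p=N$, the right side is at most $-N/4$ if $q\le N/2$, and at most $-cN^3/4$ otherwise. The same holds where $q=N$. Thus

$$N'\le-\tfrac14\min(N,cN^3)$$

almost everywhere, and $N\to0$.

It follows that $E\to0$ and, by (33), $w\to1-K$, both uniformly. All three quantities in (32) then tend to $1/2$. Therefore *for $k^2\le2$ the ratio of shear to expansion tends uniformly to zero for every solution in the class.*

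## V. Conclusions

For the whole range $k^2>2$, the anisotropic solution (7) is the future attractor of all expanding solutions with two local translational symmetries on these torus bundles. No smallness, polarization or homogeneity assumption is needed. The threshold is exact, since all these solutions isotropize when $k^2\le2$.

The approach to the attractor is as $G^{-\rho}$, with a logarithmic factor at critical damping, and this rate is optimal. When $\ln\lambda\le\pi$, the slowest mode becomes oscillatory at $K=1/8$, the value found for homogeneous solutions in [5]. When $\ln\lambda>\pi$, that is, when $|\mathrm{tr}\,M|\ge24$, the rate is set by the longest inhomogeneous mode of $\psi$. The transition then moves to $K=\ln^2\lambda/(8\pi^2)$.

Perturbations that break the two local symmetries are not covered by these arguments.

## References

[1] R. M. Wald, Phys. Rev. D **28** (1983) 2118.

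[2] Y. Kitada and K. Maeda, Phys. Rev. D **45** (1992) 1416.

[3] H. Ringström, Commun. Math. Phys. **290** (2009) 155.

[4] A. Feinstein and J. Ibáñez, Class. Quantum Grav. **10** (1993) 93.

[5] L. P. Chimento and P. Labraga, *Asymptotic behaviour of Bianchi VI₀ solutions with an exponential-potential scalar field*, arXiv:1208.2996.

[6] L. P. Chimento and P. Labraga, *General behaviour of Bianchi VI₀ solutions with an exponential-potential scalar field*, arXiv:gr-qc/9808008.

[7] A. A. Coley, J. Ibáñez and R. J. van den Hoogen, J. Math. Phys. **38** (1997) 5256.

[8] A. P. Billyard, A. A. Coley, R. J. van den Hoogen, J. Ibáñez and I. Olasagasti, *Scalar field cosmologies with barotropic matter: models of Bianchi class B*, arXiv:gr-qc/9907053.

[9] J. M. Aguirregabiria, A. Feinstein and J. Ibáñez, Phys. Rev. D **48** (1993) 4669.

[10] J. Ibáñez and I. Olasagasti, arXiv:gr-qc/9607062 and arXiv:gr-qc/9803078.

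[11] K. Radermacher, *On the Cosmic No-Hair Conjecture in T²-symmetric non-linear scalar field spacetimes*, arXiv:1712.01801.

[12] L. Bernhardt, *Future stability of solutions of the Einstein-nonlinear scalar field system with decelerated expansion*, arXiv:2508.15303.

[13] M. Tanimoto, *New varieties of Gowdy spacetimes*, arXiv:gr-qc/9801088.

[14] A. D. Rendall, J. Geom. Phys. **62** (2012) 569, arXiv:1011.2317.

[15] B. K. Berger, P. T. Chruściel, J. Isenberg and V. Moncrief, Ann. Phys. **260** (1997) 117.

[16] H. Ringström, *On a wave map equation arising in general relativity*, arXiv:gr-qc/0303062.
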